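# Bennequin surfaces and self-linking numbers in arbitrary open books

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawamuro constructed a Seifert surface for a null-homologous braid in a planar open book and used it to compute the self-linking number. We strengthen both halves of her theorem, for pages of any genus. We determine exactly when a closed braid with at least two strands bounds a disk-and-band (Bennequin) surface in a prescribed homology class. It follows that Bennequin's original formula holds, with no correction terms, for a suitable braid representative of every null-homologous transverse link. We also give a closed formula for every rationally null-homologous braid. Finally, we show that the Bennequin surface cannot always have maximal Euler characteristic, even in the standard $S^3$. This disproves conjectures of Ito and Kawamuro.

## 1. Introduction

Let $S$ be a compact connected oriented surface with boundary circles $\gamma_1,\dots,\gamma_r$. Let $\phi$ be a diffeomorphism of $S$ that is the identity near $\partial S$. The manifold $M$ is obtained from $S\times[0,1]$ by identifying $(x,1)$ with $(\phi(x),0)$ and collapsing $\{x\}\times[0,1]$ for each $x\in\partial S$. Write $B=B_1\cup\dots\cup B_r$ for the binding and $\xi$ for the supported contact structure.

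A *closed $n$-braid* is a link $L\subset M\setminus B$ meeting every page positively and transversely in $n$ points. It determines a transverse link type. Every transverse link arises this way, and positive stabilization preserves the type [Be, P].

A *Seifert class* is a class $\alpha\in H_2(M,L;\mathbb Z)$ with $\partial\alpha=[L]$. *Rational Seifert classes* are defined likewise over $\mathbb Q$. Since $B$ bounds a page, $\sum_j\alpha\cdot B_j=n$. Seifert surfaces have no closed components, but may be disconnected.

A Seifert surface $F$ of $L$ is a *Bennequin surface* if:

- it meets a neighborhood of $B$ in $n$ positively oriented meridian disks;
- its tangencies with the pages are saddles, lying on distinct pages;
- every other page meets it in exactly $n$ arcs, each running from $B$ to $L$.

Thus $F$ consists of $n$ disks and one twisted band for each saddle [IK2]. If there are $h_+$ positive and $h_-$ negative bands, then [IK1]

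$$\chi(F)=n-h_+-h_-,\qquad sl(L,[F])=-n+h_+-h_-. \tag{1}$$

The second identity is Bennequin's formula.

### Previous results

Bennequin [Be] treated the disk open book. Kawamuro–Pavelescu [KP] treated annuli and pairs of pants, and Kawamuro [K] treated all planar pages. The most general braid formula I know is that of Ito–Kawamuro [IK1, Theorem 3.10], which covers integrally null-homologous braids in any open book. The surfaces built in [KP, K, IK1] are in general not Bennequin surfaces.

Baker–Etnyre [BE] defined rational self-linking numbers. Durst–Kegel computed them in surgery diagrams [DK1] and for push-offs of Legendrian knots on a page [DK2].

Ito–Kawamuro [IK2] proved that every null-homologous *smooth* link type bounds a Bennequin surface of minimal genus in each Seifert class. Their proof uses negative stabilizations, which change the self-linking number.

For a *transverse* link $T\subset(S^3,\xi_{\rm std})$ they defined the defect
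$$\delta(T)=\tfrac12\big(-\chi_{\max}(T)-sl(T)\big),$$
where $\chi_{\max}$ is the largest Euler characteristic of a Seifert surface. Their Conjecture 1 says that $T$ bounds a Bennequin surface with exactly $\delta(T)$ negative bands. Their Conjecture 2 is the case $\delta(T)=0$: such a $T$ should be represented by a strongly quasipositive braid. They proved both for braids with large fractional Dehn twist coefficient. Iida–Suzuki [IS] recently proved that $\delta(T)=0$ implies that the underlying *smooth* link is strongly quasipositive.

### New results

**Theorem A.** *Let $L$ be a closed $n$-braid in any open book, with $n\ge2$, and let $\alpha$ be a Seifert class. Then $L$ bounds a Bennequin surface in the class $\alpha$ if and only if $\alpha\cdot B_j\ge0$ for all $j$. In general, the least number of positive stabilizations after which it does so is*
$$\sum_{j=1}^r\max(0,-\alpha\cdot B_j).$$

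In particular, every null-homologous transverse link bounds a Bennequin surface in every Seifert class, for every supporting open book. No tightness is assumed. If the binding is connected and $n\ge2$, the braid need not be changed at all.

The hypothesis $n\ge2$ is necessary. A Bennequin surface of a $1$-braid is a disk. But for $S$ a one-holed torus and $\phi=\mathrm{id}$, the $1$-braid given by the commutator of the generators of $\pi_1(S)=\pi_1(M)$ is null-homologous and not null-homotopic.

The closed formula needs some notation. Fix a half-disk $\Delta$ adjacent to $\gamma_1$, inside a collar where $\phi=\mathrm{id}$. In $\Delta$ take parallel segments $I_1,\dots,I_n$ from $\partial S$ to base points $x_1,\dots,x_n$. Fix a nowhere-zero vector field $X$ on $S$ that is constant on $\Delta$ and points along the segments towards $\partial S$. For an oriented curve $c$, let $w(c)$ be the winding number of its tangent relative to $X$.

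A *push* moves some $x_i$ along an arc $\tau$, once around an oriented simple closed curve $c$, and back along $\tau$. Here $\tau$, $c$ and the segments are disjoint except at the ends of $\tau$. The *sign* of the push is $+1$ if $\tau$ arrives on the right side of $c$, and $-1$ otherwise. The usual generators $\rho_j^{\pm1}$ of the surface braid group are pushes.

So, up to braid isotopy, $L$ is the closure of a word $b$ in pushes and the half twists $\sigma_i^{\pm1}$ supported in $\Delta$. Let $a_\sigma$ be the exponent sum of the $\sigma_i$. Let $c_1,\dots,c_m$ be the curves of the pushes in time order, with signs $e_1,\dots,e_m$, and put $[b]=\sum[c_k]\in H_1(S)$. Write $\phi=D_{y_1}^{k_1}\circ\dots\circ D_{y_l}^{k_l}$, where $D_y$ is the right-handed Dehn twist about $y$, and put

$$z_\phi=\sum_{i=1}^l k_i\,w(y_i)\,\big(D_{y_1}^{k_1}\cdots D_{y_{i-1}}^{k_{i-1}}\big)_*[y_i]\in H_1(S).$$

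**Theorem B.** *Suppose $L$ is rationally null-homologous. Its rational Seifert classes $\alpha$ correspond bijectively to the solutions $v\in H^1(S;\mathbb Q)$ of*
$$v(d-\phi_*d)=[b]\cdot d\qquad\text{for all }d\in H_1(S,\partial S). \tag{2}$$
*The correspondence is $v(y)=\alpha\cdot(y\times\{0\})$ for loops $y$ missing the segments, and*
$$sl(L,\alpha)=-n+a_\sigma+\sum_k\big(e_k-w(c_k)\big)-\sum_{j<k}c_j\cdot c_k+v\big([b]-z_\phi\big). \tag{3}$$

For integral classes, (3) computes the same number as the formula of [IK1]. The extension to rational classes is the new part. We recover Kawamuro's formula at the end of Section 3.

The last theorem shows that Theorem A cannot be strengthened to give surfaces of maximal Euler characteristic.

**Theorem C.** *For every $N\ge1$ there is a $6N$-component transverse link $T_N\subset(S^3,\xi_{\rm std})$ with $\delta(T_N)=0$ and the following property. In any supporting open book, every Bennequin surface of every closed braid representing $T_N$ has at least $2N/3$ negative bands.*

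Hence Conjectures 1 and 2 of [IK2] are false, and the error in Conjecture 1 is unbounded. Also, the theorem of [IS] cannot be upgraded from smooth to transverse isotopy. The examples are links; I do not settle these conjectures for knots.

## 2. Proof of Theorem A

Negative intersections with the binding are easy to remove. The difficulty is to remove the closed curves in which the surface meets the pages, without creating new intersections with the binding. This is a two-dimensional problem.

### 2.1. Eliminating circles

Fix $n$-point sets $E\subset\partial S$ and $P\subset\operatorname{int}S$, with $n\ge2$. Call the points of $P$ *tips*. A *state* is an oriented $1$-submanifold $C\subset S$ consisting of $n$ arcs from $E$ to $P$ and finitely many circles, meeting $\partial S$ only in $E$. States are taken up to isotopy fixing $P\cup\partial S$.

A *surgery arc* is an embedded arc $\mu$ that meets $C$ exactly in its endpoints, and lies on the left of $C$ at both ends or on the right at both ends. Oriented band surgery along $\mu$ gives a state $C_\mu$. We call the surgery:

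- a *band move* if $\mu$ joins two different arcs;
- a *merge* if it joins an arc to a circle;
- a *fusion* if it joins two different circles.

An oriented surgery with both ends on one component splits off a circle, so it is the inverse of a merge or of a fusion. A *birth* adds a circle bounding a disk disjoint from $C$. Two circle-free states are *equivalent* if they are related by band moves.

**Lemma 1.** *One can assign to each state $C$ an equivalence class $\langle C\rangle$ of circle-free states so that:*

1. *if $C$ has no circles, $\langle C\rangle$ is its own class;*
2. *$\langle C\rangle$ is unchanged by all surgeries and births.*

*Proof.* A *tether* is an embedded arc from a tip to a circle, with interior disjoint from $C$. The arcs of $C$ do not separate $S$. So if $C$ has a circle, every tip has a tether.

A tether $\tau$ determines a merge: slide its initial point slightly down the arc, on the side required by the orientations. Denote the result by $C_\tau$. Every merge arises this way, as one sees by sliding its foot up to the tip.

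We define $\langle C\rangle=\langle C_\tau\rangle$ by induction on the number $k$ of circles. We prove two statements together.

- $(\mathrm a_k)$ The class $\langle C_\tau\rangle$ does not depend on $\tau$.
- $(\mathrm b_k)$ Band moves on states with $k$ circles preserve $\langle\,\cdot\,\rangle$.

For $k=0$ there is nothing to prove. Let $k\ge1$.

*Proof of $(\mathrm a_k)$.* First let $\tau,\tau'$ be disjoint tethers from different tips. They give disjoint surgery arcs $\mu,\mu'$. Let $C_{\mu\mu'}$ be the result of both surgeries.

If the tethers end on different circles, then $C_{\mu\mu'}$ is obtained from each of $C_\mu$ and $C_{\mu'}$ by a merge. If they end on the same circle, then $\mu'$ joins two different arcs of $C_\mu$, and $\mu$ joins two different arcs of $C_{\mu'}$. So $C_{\mu\mu'}$ is obtained from each by a band move. In both cases the induction hypothesis gives $\langle C_\tau\rangle=\langle C_{\tau'}\rangle$.

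For general tethers we use the standard arc-surgery argument. Put $\tau,\tau'$ in general position and induct on the number $q$ of interior intersection points. For each $q$ we treat different tips first.

Suppose the tips are different and $q>0$. Follow $\tau'$ from its tip until just before it first meets $\tau$, and then run alongside $\tau$ to its circle. After a small push, this is a tether $\tau''$ that is disjoint from $\tau$, starts at the tip of $\tau'$, and has fewer than $q$ interior intersections with $\tau'$. Hence $\langle C_\tau\rangle=\langle C_{\tau''}\rangle=\langle C_{\tau'}\rangle$.

Suppose the tips are equal and $q\ge0$. Since $n\ge2$, we can take a generic tether from another tip. If it meets $\tau\cup\tau'$, say first at a point of $\tau$, divert it there to run alongside $\tau$ to the circle. We obtain a tether from another tip that is disjoint from $\tau$ and meets $\tau'$ at most $q$ times. The case of different tips now applies twice. This proves $(\mathrm a_k)$.

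*Proof of $(\mathrm b_k)$.* Let $\nu$ be a surgery arc joining different arcs $a,a'$. Across $\nu$ these arcs are antiparallel. So the four ends of the tree $H=a\cup\nu\cup a'$ alternate cyclically between $E$ and $P$. The frontier of a thin neighborhood of $H$ therefore consists of two arcs, *each of which passes around a tip*.

Follow any tether backwards from its circle. If it reaches this frontier, continue along the frontier to a tip. This produces a tether disjoint from $\nu$, and hence a merging arc $\mu$ disjoint from $\nu$.

Now $\mu$ is a merge for both $C$ and $C_\nu$, and $\nu$ is a band move for $C_\mu$. By $(\mathrm a_k)$ and $(\mathrm b_{k-1})$,
$$\langle C\rangle=\langle C_\mu\rangle=\langle C_{\mu\nu}\rangle=\langle C_\nu\rangle. \tag{4}$$
This completes the induction. The class is well defined and invariant under merges and band moves.

*Fusions.* Let $\nu$ join two different circles. Follow a tether from its tip, and if it meets $\nu$, divert it alongside $\nu$ to a circle. This gives a merging arc $\mu$ disjoint from $\nu$, which is also a merge for $C_\nu$. In $C_\mu$ the arc $\nu$ is a merge or a fusion. So (4) holds by induction on the number of circles.

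*Births.* Merge all the old circles using tethers that avoid the new disk. Merging the new circle then changes an arc only by an isotopy. ∎

### 2.2. Construction of the surface

A Bennequin surface meets $B$ only positively, so the condition in Theorem A is necessary.

Conversely, suppose $\alpha\cdot B_j\ge0$ for all $j$. Represent $\alpha$ by an embedded oriented surface $\Sigma$ with boundary $L$, transverse to $B$. If two consecutive intersection points on some $B_j$ have opposite signs, remove them by attaching a tube along the arc of $B_j$ between them. This preserves the boundary and the class.

Eventually all intersection points are positive, and there are $\sum\alpha\cdot B_j=n$ of them. Let $E\subset\partial S$ be this set. Isotope $\Sigma$ to consist of meridian disks near $B$.

By isotopy extension, we may describe the open book by a monodromy $\psi$, equal to the identity near $\partial S$, such that $L$ is the image of $P\times[0,1]$ for an $n$-point set $P$ with $\psi(P)=P$. Perturb $\Sigma$ away from $B\cup L$ so that the page coordinate $t$ is Morse on $\Sigma\setminus B$, with distinct critical values, none equal to $0$.

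Each regular level $C_t$ is an oriented $1$-manifold whose arcs start on $E$ and end on $P$. It is therefore a state. Crossing a critical value changes it by a surgery, a birth, or the inverse of a birth. Lemma 1 gives $\langle C_0\rangle=\langle C_1\rangle$. Also $C_0=\psi(C_1)$.

Let $\mathcal A$ be a circle-free state obtained from $C_1$ by merges. Then $\psi(\mathcal A)$ is obtained from $C_0$ by merges. Hence $\psi(\mathcal A)$ and $\mathcal A$ are related by isotopies and band moves.

Take the trace of this sequence in $S\times[0,1]$, with one saddle for each band move. It closes up in $M$ to an embedded oriented surface $F$ with boundary $L$. All its regular levels are circle-free states, so $F$ is a Bennequin surface.

Surgery preserves the homology class of a state. So $F$ and $\Sigma$ have the same intersection number with each loop in $(S\setminus P)\times\{1\}$. These loops generate $H_1(M)$. Thus the difference $[F]-[\Sigma]\in H_2(M)\cong\operatorname{Hom}(H_1(M),\mathbb Z)$ vanishes, and $[F]=\alpha$.

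Finally, a positive stabilization about $B_j$ is an isotopy of $L$ that crosses $B$ once, at a point of $B_j$, and raises $n$ by one. It raises $\alpha\cdot B_j$ by one and leaves the other intersection numbers unchanged. This gives the stated minimum. ∎

## 3. Proof of Theorem B

Orient $M$ by the orientation of $S$ followed by $\partial_t$. With the usual intersection form, $D_c(y)=y+(c\cdot y)c$ in homology. For a $1$-cycle $z$ in $M\setminus L$, put $u(z)=\alpha\cdot z$. Then $u(\partial R)=R\cdot L$ for $2$-chains $R$. In particular, $u$ equals $1$ on meridians of $L$, and $u(B)=n$.

Take a generic section of $\xi$ that is nonzero along $L$. Let $Z$ be its zero set and $L'$ the push-off of $L$ that it defines. Then
$$sl(L,\alpha)=u(L')-u(Z). \tag{5}$$
This is the definition of $sl$ as minus a relative Euler number, and it applies equally to rational classes (compare [BE]). Twisting the section along $L$ changes both terms by the same amount.

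We use one sign rule throughout. Let $y$ be a loop or a proper arc in $S$. In $M$, the chain $y\times[t,t']$ has boundary $y\times\{t\}-y\times\{t'\}$. A curve in $S\times[t,t']$ projecting to $c$ meets this chain with intersection number $c\cdot y$.

**Step 1: Seifert classes.** Applying the rule to $d\times[0,1]$, for an arc $d$ missing $\Delta$, gives (2).

Since $H_1(M)=H_1(S)/\{d-\phi_*d\}$, the homogeneous solutions of (2) form $H^1(M;\mathbb Q)$. The rational Seifert classes form an affine space over $H_2(M;\mathbb Q)\cong H^1(M;\mathbb Q)$. The map $\alpha\mapsto v$ respects these affine structures, so it is a bijection.

Let $v_k\in H^1(S\setminus\bigcup I_i;\mathbb Q)=H^1(S;\mathbb Q)$ be the restriction of $u$ to a page just after the $k$-th push, and let $v_0=v$. The letters $\sigma_i^{\pm1}$ do not change this restriction. The sign rule for loops gives
$$v_k(y)=v_{k-1}(y)-c_k\cdot y. \tag{6}$$

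**Step 2: the zero set.** Take a Reeb field positively tangent to $B$ and positively transverse to the pages. By convex interpolation near $L$, make it tangent to $L$ while keeping it transverse to $\xi$ and to the pages. Projection along this field identifies $\xi$ with the tangent planes of the pages away from $B$, and with those of the meridian disks near $B$. It preserves framings of $L$.

Assume the braid is stationary for $0\le t\le t_0$. Use the section $X$ for $t\ge t_0$. On $[0,t_0]$, interpolate generically from $\phi_*X$ to $X$, keeping $X$ on the collar of $\partial S$.

On a meridian circle of $B$, this section is homotopic to the radial field. Its extension over a neighborhood of $B$ therefore has zero set homologous to $B$.

The remaining zeros lie in $S\times(0,t_0)$, away from $\Delta$. Let $\zeta_\phi\in H_1(S)$ be their class. By the sign rule, $\zeta_\phi\cdot d$ is the rotation of $\phi_*X$ relative to $X$ along $d$. That is,
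$$\zeta_\phi\cdot d=w(d)-w(\phi^{-1}d).$$
This is the classical winding-number cocycle (see [Tr]). The formula gives $\zeta_{\phi\phi'}=\zeta_\phi+\phi_*\zeta_{\phi'}$.

A Dehn twist inserts a copy of $\pm c$ at each crossing with $c$, so $w(D_c^kd)=w(d)+k(c\cdot d)w(c)$. Hence $\zeta_{D_c^k}=k\,w(c)[c]$, and so $\zeta_\phi=z_\phi$. We conclude that
$$u(Z)=n+v(z_\phi). \tag{7}$$

**Step 3: the push-off.** Between letters, the points of $L'$ lie on the segments $I_i$. Joining them to the binding along the segments splits $L'$ into a sum of cycles, one for each letter.

The cycle of $\sigma_i^{\pm1}$ lies over $\Delta$, where $X$ is constant. It is homologous to $\pm1$ meridian, so it contributes $\pm1$ to $u(L')$.

Consider the $k$-th push, which moves $x_i$ along a path $x(t)$ for $t'\le t\le t''$. The stationary strands contribute zero. Let $U$ be an annular neighborhood of $I_i\cup\tau\cup c_k$. Embed $U$ in the plane, preserving orientation, with $I_i\cup\tau$ outside $c_k$. Then $c_k$ has turning number $e_k$.

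The first homology of $U\times[t',t'']$ minus the moving strand is freely generated by $c_k\times\{t'\}$ and a meridian. The meridian coefficient of a cycle is its winding number about the origin under $(y,t)\mapsto y-x(t)$.

Our cycle runs once around $U$. Its meridian coefficient is the rotation of $X$ along $c_k$ in the plane, which is $e_k-w(c_k)$. The closing path adds nothing, because $I_i$ lies outside $c_k$. So the push contributes $v_{k-1}(c_k)+e_k-w(c_k)$.

Summing and using (6),
$$u(L')=a_\sigma+\sum_k\big(e_k-w(c_k)\big)+v([b])-\sum_{j<k}c_j\cdot c_k .$$
Together with (5) and (7), this proves (3). ∎

**The planar case.** Embed $S$ in the plane with outer boundary $\gamma_1$, and take $X$ constant. Let $a_{\rho_j}$ be the exponent sum of the counterclockwise push $\rho_j$ around $\gamma_j$. Let $t_{ij}$ be the total exponent of the twists in $\phi$ whose curves enclose both $\gamma_i$ and $\gamma_j$, as in [K, Lemma 4.1]. Put $s_j=v(\gamma_j)$. Here and below, $i,j\ge2$.

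Then $e_k=w(c_k)$, all $c_j\cdot c_k$ vanish, $[b]=-\sum a_{\rho_j}[\gamma_j]$, and $z_\phi=-\sum t_{jj}[\gamma_j]$. Equation (2) becomes $a_{\rho_j}=\sum_i s_it_{ij}$, and (3) becomes

$$sl=-n+a_\sigma-\sum_j a_{\rho_j}s_j+\sum_j t_{jj}s_j=-n+a_\sigma+\sum_j a_{\rho_j}(1-s_j)-\sum_j s_j\sum_{i\ne j}t_{ji}.$$

This is Kawamuro's formula, now valid for all rational solutions $s$. For integral $s$ and $n\ge2$, Theorem A gives a Bennequin surface exactly when all $s_j\ge0$ and $\sum s_j\le n$.

## 4. Proof of Theorem C

We use the following known results.

**(F1)** *Structural stability* [IK1, §2]. If $F$ is a Bennequin surface, the supported contact structure can be chosen so that the characteristic foliation of $F$ is topologically conjugate to the foliation cut out by the pages, with the same signs of singular points.

**(F2)** *Convex surfaces* [Ge, §4.8; Gi; Ho, Theorem 3.7]. Let $\beta$ be the restriction of a contact form to a closed oriented surface. Suppose $d\beta$ vanishes transversely, with zero set $\Gamma$, and $\beta>0$ on $\Gamma=\partial\{d\beta\ge0\}$. Then the surface is convex with dividing set $\Gamma$.

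A simple closed curve meeting $\Gamma$ transversely in $2k>0$ points can be made Legendrian by an isotopy of the surface. It then has twisting $-k$ relative to the surface.

An $\mathbb R$-invariant contact structure on $T^2\times\mathbb R$ with no contractible dividing curve is tight.

**(F3)** *Giroux's semi-local Bennequin inequality* [Gi, Proposition 4.10 in the arXiv version]. Let $G$ be a closed oriented surface. Suppose $G\times\mathbb R$ carries a tight $\mathbb R$-invariant contact structure with dividing set $\Gamma$, and let $C\subset G\times\{0\}$ be an essential simple closed curve. If an isotopy carries $C$ to a Legendrian curve, then its twisting relative to the image of $G$ is at most $-\frac12 i(C,\Gamma)$. Here $i$ is the geometric intersection number.

**(F4)** [Ha, Proposition 1.11]. A two-sided essential surface in a compact irreducible Seifert manifold is isotopic to a vertical or a horizontal one.

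### 4.1. The link

On $S^3\subset\mathbb C^2$ take $\lambda=r_1^2d\theta_1+r_2^2d\theta_2$. The field $Y=\partial_{\theta_1}-\partial_{\theta_2}$ generates a free circle action preserving $\lambda$, with quotient map $\pi:S^3\to S^2$. The fibers are unknots with pairwise linking number $\pm1$.

The function $h=\lambda(Y)=r_1^2-r_2^2$ descends to $S^2$. A fiber with $h\ne0$ is positively transverse when oriented by $hY$.

Let $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $(x,y)$. Let $\kappa:\mathbb T\to\mathbb T/\{\pm1\}\cong S^2$ be the double branched cover, modeled on $w\mapsto w^2$ at its four branch points. Choose the identification with $S^2$ so that $h\circ\kappa$ is a positive function times $\cos x$.

Let $\ell_1,\ell_2\subset\mathbb T$ be the closed lines of direction $(3,1)$ through $(0,0)$ and $(0,\pi)$. They also pass through $(\pi,\pi)$ and $(\pi,0)$, respectively. Let $\ell$ be a third parallel line.

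The images $\kappa(\ell_1)$ and $\kappa(\ell_2)$ are disjoint arcs, each joining a point with $h>0$ to a point with $h<0$. So the annuli $A_i=\pi^{-1}\kappa(\ell_i)$ can be oriented to have positively transverse boundary. Put $K=\partial A_1\cup\partial A_2$.

Choose a nontrivially knotted Legendrian knot $J$ disjoint from $A_1\cup A_2$, such that $\pi(J)$ is homotopic to $\kappa(\ell)$ in the complement of the two arcs. To obtain one, lift $\kappa(\ell)$ to a knot, tie a small trefoil in it, and take a Legendrian approximation.

Let $A_3$ be a thin annulus with core $J$, tangent to $\xi$ along $J$. Its boundary consists of the positive transverse push-offs of $J$ and $-J$. Define
$$T=K\cup\partial A_3 .$$

A vertical annulus with positively transverse boundary has $sl=0$. Indeed, $\xi$ has a nowhere-zero invariant section over it. This section pushes the boundary to fibers, which we may take to be disjoint from the annulus. Also,
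$$sl(\partial A_3)=(tb(J)-rot(J))+(tb(J)+rot(J))-2\,tb(J)=0.$$
Self-linking is additive over disjoint Seifert surfaces, so $sl(T)=0$.

Let $T_N$ consist of $N$ copies of $T$ in disjoint Darboux balls. Each component is either knotted or has nonzero linking number with another component. So no Seifert surface of $T_N$ has a disk component. Since $T_N$ bounds a union of annuli, $\chi_{\max}(T_N)=0=sl(T_N)$. Thus $\delta(T_N)=0$.

### 4.2. An obstruction in the double branched cover

Let $\tilde\pi:\tilde M\to\mathbb T$ be the pullback by $\kappa$ of the circle bundle $\pi$. The natural map $\Pi:\tilde M\to S^3$ is a double cover branched along $K$. Put $G=\tilde\pi^{-1}(\ell)$.

In the next two lemmas, $A\subset S^3$ is any embedded annulus whose oriented boundary consists of two components of $K$, and whose interior misses $T$.

**Lemma 2.** *We have $sl(\partial A)=0$, and $\tilde A=\Pi^{-1}(A)$ is a smooth torus isotopic to $G$.*

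*Proof.* The local model $w\mapsto w^2$ shows that $\tilde A$ is a smooth closed surface, and that $\tilde A\to A$ has a fold along the two branch circles.

The exterior of $K$ is a circle bundle over a four-holed sphere. In it, $A$ joins longitudes on two different boundary tori, so $A$ is essential. A horizontal surface would cover the base and have negative Euler characteristic. By (F4), $A$ is isotopic to a vertical annulus over an arc $a$ joining two branch values. In particular $sl(\partial A)=0$.

Extend the isotopy over the neighborhood of $K$ and lift it. This shows that $\tilde A$ is isotopic to $\tilde\pi^{-1}(\tilde a)$, where $\tilde a=\kappa^{-1}(a)$. The simple closed curve $\tilde a$ is nonseparating, because its complement is the double cover of a disk branched at two points.

A component of $\partial A_3$ lifts to a closed curve in $\tilde M$ whose projection to $\mathbb T$ is homologous to $\pm\ell$. This lift is disjoint from $\tilde A$, so $\tilde a\cdot\ell=0$. Hence $\tilde a$ is isotopic to $\ell$. ∎

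**Lemma 3.** *There is no positive function $f$ on $A$ with $d(f\lambda|_A)>0$.*

*Proof.* Suppose $f$ exists.

*Step 1: a contact form upstairs.* We use the usual construction for branched covers [Go]. Let $\eta$ be the pullback to $\tilde M$ of a $1$-form on $\mathbb T$. Choose it to vanish along the four branch fibers and to satisfy $\Pi^*\lambda\wedge d\eta>0$ there. For $\lambda_\varepsilon=\Pi^*\lambda+\varepsilon\eta$ we have
$$\lambda_\varepsilon\wedge d\lambda_\varepsilon=\Pi^*(\lambda\wedge d\lambda)+\varepsilon\,(\Pi^*\lambda\wedge d\eta+\eta\wedge\Pi^*d\lambda).$$
The first term is nonnegative and vanishes only on the branch fibers, where the second is positive. So $\lambda_\varepsilon$ is a contact form for all small $\varepsilon>0$. It is invariant under the lifted field $Y$, and $\lambda_\varepsilon(Y)=h\circ\kappa$.

*Step 2: $\tilde A$ has two dividing curves.* Consider $\beta_\varepsilon=(f\circ\Pi)\,\lambda_\varepsilon|_{\tilde A}$. The form $d\beta_0$ is the pullback of an area form by a fold map. It is positive on one sheet, negative on the other, and vanishes transversely along the two branch circles. Since $\partial A$ is positively transverse, $\beta_0$ is positive on the boundary of the positive sheet.

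These conditions are open. Fix $\varepsilon>0$ so small that they persist. By (F2), $\tilde A$ is convex with exactly two dividing curves, each isotopic in $\tilde A$ to a fiber.

*Step 3: an invariant covering space.* Rescale $\lambda_\varepsilon$ by a positive function on $\mathbb T$ to obtain an invariant form $\lambda'$ with $\lambda'(Y)=\cos x$. Let $V$ be the contact vector field with $\lambda'(V)=\sin x$. It commutes with $Y$.

Write $\mathcal L_V\lambda'=g\lambda'$. Evaluating on $Y$ and on $V$ gives
$$V(\cos x)=g\cos x,\qquad V(\sin x)=g\sin x .$$
Hence $g=0$ and $V(x)=0$.

Suppose $V=cY$ at some point. Then $\sin x=c\cos x$ there. Cartan's formula gives $d\sin x=-\iota_Vd\lambda'$ and $d\cos x=-\iota_Yd\lambda'$, so also $\cos x=-c\sin x$ there. These two equations are incompatible. Thus $V$ projects to a nowhere-zero multiple of $\partial_y$ on $\mathbb T$.

The flow of the projected field defines the covering $\ell\times\mathbb R\to\mathbb T$ associated with $\ell$. So the flow of $V$ defines a covering $G\times\mathbb R\to\tilde M$, on which the pulled-back contact structure is $\mathbb R$-invariant. Its dividing set is $\Gamma=G\cap\{\sin x=0\}$. Since $\ell$ has direction $(3,1)$, this consists of **six** fibers. By (F2), the structure on $G\times\mathbb R$ is tight.

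*Step 4: the contradiction.* The isotopy of Lemma 2 lifts to an isotopy in $G\times\mathbb R$ from $G\times\{0\}$ to an embedded lift of $\tilde A$. This lift is convex with two dividing curves, each homologous to a fiber up to sign.

By (F2), a curve crossing each of them once can be made Legendrian with twisting $-1$ relative to the torus. The corresponding curve $C\subset G$ has intersection number $\pm1$ with the fiber, so $i(C,\Gamma)=6$. Now (F3) gives $-1\le-3$, a contradiction. ∎

### 4.3. Counting negative bands

Let $F$ be a Bennequin surface of a closed braid representing $T_N$. By (F1), Gray stability and transverse isotopy extension, we may regard $F$ as a surface in $(S^3,\xi_{\rm std})$ with boundary $T_N$ and with the characteristic foliation described in (F1).

**Claim.** *None of the $4N$ unknotted components of $T_N$ lies on an annulus component of $F$.*

Suppose one lies on an annulus component $A$. The other boundary circle of $A$ is then also unknotted. Up to sign, the two circles have the same linking number with each remaining component of $T_N$. So they belong to the same copy of $K$. After a contactomorphism, we may assume that the copy of $T$ containing them is $T$ itself.

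Lemma 2 gives $sl(\partial A)=0=\chi(A)$. Applying (1) to $A$ shows that $A$ has no negative band. Hence all singular points of its characteristic foliation are positive.

Choose an area form $\Omega$ on $A$ and define $W$ by $\iota_W\Omega=\lambda|_A$. The field $W$ points outward along $\partial A$, so its flow $\varphi_s$ is defined for all $s\le0$. By (F1), every backward orbit converges to a singular point, and $W$ has positive divergence at each such point.

Thus the Jacobian of $\varphi_{-s}$ tends to $0$ at every point as $s\to\infty$. Cover $A$ by finitely many open sets, on each of which this Jacobian is less than $1/2$ at some fixed time. The chain rule then shows that the convergence is uniform.

Choose $s_0$ with $\varphi_{-s_0}^*\Omega<\Omega$, and define $f>0$ by
$$f\Omega=\int_0^{s_0}\varphi_{-s}^*\Omega\,ds .$$
Then
$$d(f\lambda|_A)=\mathcal L_W(f\Omega)=\Omega-\varphi_{-s_0}^*\Omega>0 .$$
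This contradicts Lemma 3 and proves the claim.

The surface $F$ has no disk components. By the claim, at least $4N$ of its boundary circles lie on components of negative Euler characteristic. A connected surface with $\chi<0$ has at most $2-\chi\le3|\chi|$ boundary circles. Hence $-\chi(F)\ge4N/3$. Finally, (1) gives
$$2h_-=-\chi(F)-sl(T_N)\ge 4N/3 .$$
This proves Theorem C. ∎
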